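\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\sgn}{sgn}

\title[Virtually arbitrarily many Anosov flows]{Three-manifolds that virtually admit arbitrarily many Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed three-manifold which supports a contact Anosov flow and is not Seifert fibered has finite covers supporting arbitrarily many contact Anosov flows, no two of them orbit equivalent. For a graph manifold no initial flow is needed: it always has finite covers on which the number of Anosov flows grows at least factorially with the degree. We also reduce the virtual existence of contact Anosov flows on a graph manifold to an explicit system of equations. Virtually fibered graph manifolds satisfy the resulting criterion, while infinitely many unions of two trefoil complements do not.
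\end{abstract}

\maketitle

\section{Introduction}

A flow is Anosov if, transversally to its orbits, it contracts one direction and expands another at a uniform exponential rate. In dimension three one would like to know which manifolds carry such flows, and how many they carry. We count flows up to orbit equivalence, that is, up to homeomorphisms sending orbits to orbits.

On the algebraic examples there is almost no choice. An Anosov flow on a torus bundle is a suspension \cite{Plante}. On a circle bundle over a surface it covers a geodesic flow \cite{Ghys}, and there are at most two such flows \cite{BF22}.

Other manifolds behave differently. Barbot found graph manifolds with two flows \cite{Ba98}, and B\'eguin, Bonatti and Yu found toroidal manifolds with any prescribed lower bound on the number of flows \cite{BBY}. Hyperbolic examples are due to Bowden and Mann \cite{BoM} and to B\'eguin and Yu \cite{BY}. Clay and Pinsky \cite{CP} obtained the same phenomenon on unions of two trefoil complements, by gluing covers of a geodesic flow in the manner of Handel and Thurston \cite{HT}; further families appear in \cite{PS,PoS}. In the opposite direction, a fixed manifold supports only finitely many contact Anosov flows \cite{BM24}, and a fixed hyperbolic manifold only finitely many Anosov flows \cite{GL,BC}. See \cite{BP} for graph manifolds.

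In all of these constructions the manifold is designed for the purpose. This leaves open whether having many flows is a feature of special manifolds or the general rule. Our main result is that for contact flows, up to finite covers, it is the rule: the covers of geodesic flows are the only exception.

We use two mechanisms. A contact Anosov flow is encoded by an action of the fundamental group on the line commuting with the unit translation. If the manifold has a hyperbolic piece, we twist this action by a cohomology class that is integral but very small. Such classes exist on long cyclic covers, and the twisted action defines a new flow on the same manifold. The idea of deforming a proper action by a homomorphism to its centralizer goes back at least to Goldman \cite{Goldman}, and Calegari \cite{Calegari} perturbed the holonomy of foliations in a similar spirit.

On a graph manifold there may be no useful cohomology class in any cover. There we show that contact Anosov flows are governed by an inhomogeneous version of the equations that Neumann \cite{Neumann} and Buyalo and Svetlov \cite{BS} use to study fibrations and nonpositive curvature. In finite covers the coefficients of these equations can be varied, and the solutions move with them. We obtain:

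\begin{theorem}\label{thm:main}
Let $M$ be a closed three-manifold that supports a contact Anosov flow and is not Seifert fibered. For every $n$, some finite cover of $M$ supports $n$ contact Anosov flows, no two of which are orbit equivalent.
\end{theorem}

Seifert manifolds have to be excluded, since finite covers of circle bundles are circle bundles. By a theorem of Marty \cite{Marty}, the hypothesis holds for every non-Seifert manifold with an $\R$-covered Anosov flow that is not a suspension, after passing to a finite cover.

For graph manifolds we can also say when there is a flow to begin with. If the flow is not required to be contact, there always is one. This part rests on the model flows of Barbot and Fenley \cite{BF13,BF15}, whose existence problem was studied by Waller (see \cite[\S1]{BF15}).

\begin{theorem}\label{thm:count}
Every graph manifold has a finite cover $M_0$ and a constant $C$ such that, for every $d$, some $d$-fold cover of $M_0$ supports at least $d!/C$ Anosov flows, no two of which are orbit equivalent.
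\end{theorem}

In particular, the number of Anosov flows on a manifold has no exponential bound in the number of tetrahedra of a triangulation. Contact flows are more delicate. The terms in the next statement are defined in Section~\ref{sec:graph}.

\begin{theorem}\label{thm:contact}
A graph manifold $M$ has a finite cover supporting a contact Anosov flow in each of the following cases.
\begin{enumerate}
\item $M$ is virtually fibered.
\item $M$ is tidy and no two of its charges have opposite signs.
\end{enumerate}
If $M$ is tidy with two pieces, of charges $k_1>0>k_2$, and $\beta=\sum_e1/|p_e|$, then it has such a cover if and only if
\[
k_1c_2<\beta c_1\qquad\text{or}\qquad |k_2|c_1<\beta c_2 .
\]
\end{theorem}

Case (1) includes all nonpositively curved graph manifolds \cite{BS}. The last statement yields manifolds that support Anosov flows but have no finite cover with an $\R$-covered one (Corollary~\ref{cor:trefoil}).

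We do not settle the virtual existence problem in general. For manifolds with a hyperbolic piece our method needs a contact flow as input, and it does not produce one; see \cite{BBMY} for the fibered case of the existence problem.

\section{Background}

\subsection{Skew flows}\label{sec:skew}
Let $\tau(x)=x+1$, and let $G$ be the group of increasing homeomorphisms of $\R$ commuting with $\tau$. The translation number $\rot\colon G\to\R$ is invariant under conjugation, is a homomorphism on abelian subgroups, and satisfies $\rot(g\tau^n)=\rot(g)+n$.

An Anosov flow $\Phi$ on $M$ is \emph{skew} if the orbit space of its lift to $\widetilde M$, with the two weak foliations, is isomorphic to the strip $\{(x,z): x<z<x+1\}$ foliated by its coordinate lines. An $\R$-covered Anosov flow is either skew or a suspension \cite{Ba95,Fenley}. Contact Anosov flows are skew \cite{Ba01}. We call $\Phi$ \emph{oriented} if $M$ and both weak foliations are orientable, which can be arranged in a finite cover. An oriented skew flow is orbit equivalent to a contact one \cite{Marty}.

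If $\Phi$ is skew and oriented, then $\pi_1M$ acts on the strip diagonally through a homomorphism $\rho\colon\pi_1M\to G$ \cite{Ba95,Fenley}. We put $\rot_\Phi=\rot\circ\rho$. This function is well defined up to a global sign, and orbit equivalences preserve it up to sign. Lifting $\Phi$ to a cover restricts it to a subgroup.

Let
\[
\TT=\{(x,y,z)\in\R^3: x<y<z<x+1\}.
\]
Call a homomorphism $\Gamma\to G$ \emph{admissible} if the diagonal action of $\Gamma$ on $\TT$ is free, properly discontinuous and cocompact. The action of an oriented skew flow is admissible, and $\TT$ is equivariantly homeomorphic to $\widetilde M$; see \cite{Thurston} and \cite[\S2]{BF22}. The converse is also due to Thurston. We include a proof based on later results.

\begin{lemma}\label{lem:admissible}
Every admissible action is the action of an oriented contact Anosov flow on $\TT/\Gamma$.
\end{lemma}

\begin{proof}
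The lines $y\mapsto(x,y,z)$ descend to the orbits of a continuous flow on $\TT/\Gamma$. Choose a compact $K\subset\TT$ whose translates cover $\TT$, and $c>0$ such that $y-x\geq c$ and $z-y\geq c$ on $K$. Fix an invariant metric, and $\delta>0$ such that moving a point of $K$ by less than $\delta$ changes each coordinate by less than $c$.

Suppose that forward rays in the lines $(x,z)$ and $(x',z')$ stay $\delta$-close after reparametrization, and that $z'<z$. Choose a point $(x,y,z)$ on the first ray with $y>z'$, and $g\in\Gamma$ moving it into $K$. Then $gz-gz'>gz-gy\geq c$, a contradiction. By symmetry $z=z'$. In the same way, backward rays that stay $\delta$-close have $x=x'$.

So the flow is expansive, and it has possibly singular stable and unstable foliations \cite{IM,Paternain}. By the previous paragraph their leaves lie in the planes $z=\mathrm{const}$ and $x=\mathrm{const}$, so they are these planes. Thus the flow is a skew topological Anosov flow. Such flows are transitive \cite{Ba95,BMbook}, hence orbit equivalent to smooth Anosov flows \cite{Shannon}, and hence to contact ones \cite{Marty}.
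\end{proof}

A \emph{Birkhoff annulus} is an annulus bounded by closed orbits and transverse to the flow in its interior. For a skew flow, a lift of a Birkhoff annulus projects onto a lozenge with corners $(x,z)$ and $(z,x+1)$; see \cite{Ba96,BMbook}. This has two consequences.
\begin{itemize}
\item[(B1)] Let $T$ be a torus made of Birkhoff annuli, consecutive ones lying in opposite quadrants at their common orbit. If $g\in\pi_1T$ shifts the annuli of a lift of $T$ by $2j$ places, then $\rot_\Phi(g)=\pm j$, with a sign independent of $g$.
\item[(B2)] An orientation of $M$ gives alternating signs to the four quadrants around an orbit. All Birkhoff annuli of a skew flow lie in quadrants of the same sign.
\end{itemize}

\subsection{Graph manifolds}\label{sec:graph}
A \emph{graph manifold} is a closed oriented irreducible three-manifold whose JSJ decomposition is nontrivial and has only Seifert pieces, and which is not covered by a torus bundle. We call it \emph{tidy} if every piece fibers over an orientable orbifold of negative Euler characteristic and no piece is glued to itself. We call it \emph{simple} if moreover every piece is a product $\Sigma\times S^1$ with $\Sigma$ of genus at least two. Every graph manifold has a simple finite cover \cite{LW,Neumann}, and finite covers of simple manifolds are simple.

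Let $M$ be tidy. Its pieces $M_v$ and tori $T_e$ are indexed by the vertices and edges of a graph, with vertex set $V$. A sum over $e\colon v\to w$ runs over the edges at $v$, with $w$ the other endpoint. Choose an oriented regular fiber $f_v$ in each piece. We use three invariants.
\begin{itemize}
\item $c_v>0$ is the absolute value of the Euler characteristic of the base orbifold of $M_v$.
\item $p_e=f_w\wedge f_v\neq0$ is the intersection number in $T_e$, oriented as part of $\partial M_v$. It is symmetric in $v$ and $w$.
\item The \emph{charge} $k_v\in\Q$ is defined by
\begin{equation}\label{eq:charge}
\sum_{e\colon v\to w}\frac{f_w}{p_e}=k_vf_v\quad\text{in }H_1(M_v;\Q).
\end{equation}
\end{itemize}
The charge does not depend on the orientations of the fibers.

Let $M'\to M$ be a finite cover, with $v'$, $w'$, $e'$ lying over $v$, $w$, $e$. Write $d_{v'}$ and $d_{e'}$ for the degrees on the piece and on the torus, and $m_{v'}$ for the degree on the fiber. The definitions and the transfer homomorphism give
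\begin{equation}\label{eq:cover}
c_{v'}=\frac{d_{v'}}{m_{v'}}\,c_v,\qquad k_{v'}=\frac{d_{v'}}{m_{v'}^2}\,k_v,\qquad p_{e'}=\frac{m_{v'}m_{w'}}{d_{e'}}\,p_e .
\end{equation}
The degrees $d_{e'}$ of the tori of $M'_{v'}$ lying over a given $T_e$ add up to $d_{v'}$.

\subsection{The geodesic flow}\label{sec:geodesic}
Let $\Sigma$ be a compact oriented hyperbolic surface with geodesic boundary. Orient $T^1\Sigma$ by the base followed by the counterclockwise fiber. Near a boundary geodesic we use coordinates $(s,u,\Theta)$. Here $s\leq0$ is the signed distance to the boundary, $u$ is arclength along the oriented boundary, and $\Theta$ is the angle from $\partial_s$. The geodesic flow is the Reeb flow of
\[
\alpha=\cos\Theta\,ds+\cosh s\,\sin\Theta\,du .
\]
The boundary torus contains the closed orbits $\Theta=\pm\pi/2$. They cut it into two Birkhoff annuli, which lie in opposite quadrants. We call the class of $d\Theta/2\pi$ on this torus the \emph{angle class}.

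\begin{lemma}\label{lem:angle}
Let $z_1,\dots,z_b$ be the oriented boundary curves of $\Sigma$, and let $f$ be the fiber of $\Sigma\times S^1$. Let $\theta_i\in H^1(z_i\times S^1;\Z)$ be classes with $\theta_i(f)=r>0$. They are the pullbacks of the angle classes under a covering $\Sigma\times S^1\to T^1\Sigma$ over the identity if and only if $\sum_i\theta_i(z_i)=|\chi(\Sigma)|$.
\end{lemma}

\begin{proof}
Up to isotopy, such a covering sends $(y,t)$ to the rotation by $2\pi rt$ of $Y(y)$, where $Y$ is a unit vector field on $\Sigma$. Then $\theta_i(z_i)$ is the winding number of $Y$ relative to $z_i$. By Poincar\'e--Hopf, the possible winding numbers are exactly the integers with sum $-\chi(\Sigma)$.
\end{proof}

\section{Twisting}\label{sec:twist}

In this section we prove Theorem~\ref{thm:main} for manifolds that are hyperbolic or have a hyperbolic piece.

\begin{proposition}\label{pro:twist}
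Let $\Phi$ be an oriented skew flow on a closed Riemannian manifold $M$. There is $\varepsilon>0$ with the following property. Let $M'$ be a finite cover of $M$, and let $\theta\in H^1(M';\Z)$ be represented by a closed form of pointwise norm at most $\varepsilon$. Then $M'$ supports an oriented contact Anosov flow $\Phi_\theta$ with
\[
\rot_{\Phi_\theta}=\rot_\Phi+\theta .
\]
\end{proposition}

\begin{proof}
Identify $\widetilde M$ with $\TT$, and let $d$ be the lifted distance. The diagonal action of $\tau$ commutes with $\pi_1M$. By compactness there is $C>0$ with $d(p,\tau p)\leq C$ for all $p$. Put $\varepsilon=1/(2C)$.

We may assume $\theta\neq0$. On $\Gamma'=\pi_1M'$ define
\[
\rho_\theta(g)=\rho(g)\,\tau^{\theta(g)} .
\]
This is a homomorphism, because $\tau$ is central in $G$, and its translation numbers are $\rot_\Phi+\theta$.

Let $K\subset\TT$ be compact, and suppose that $p$ and $\rho_\theta(g)p$ both lie in $K$. We have $|\theta(g)|\leq\varepsilon\,d(p,\rho(g)p)$. Therefore
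\[
d(p,\rho(g)p)\leq\operatorname{diam}K+C|\theta(g)|\leq\operatorname{diam}K+\tfrac12\,d(p,\rho(g)p).
\]
So $d(p,\rho(g)p)\leq2\operatorname{diam}K$, which holds for only finitely many $g$. Hence $\rho_\theta$ acts properly discontinuously. It acts freely because $\Gamma'$ is torsion free.

The quotient $N$ is an orientable irreducible aspherical three-manifold with fundamental group $\Gamma'$. It is closed, since $H_3(\Gamma';\Z)\neq0$. Thus $\rho_\theta$ is admissible, and Lemma~\ref{lem:admissible} gives a contact Anosov flow on $N$. Finally, $M'$ is Haken because $\theta\neq0$. By Waldhausen's theorem \cite{Waldhausen}, the identification of fundamental groups is induced by a diffeomorphism $N\to M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the presence of a hyperbolic piece]
After passing to a finite cover, the given flow $\Phi$ is oriented and $M$ fibers over the circle \cite{Agol,PW}. Let $h\in H^1(M;\Z)$ be the primitive class of the fibration. It is nonzero on each hyperbolic piece, since the group of such a piece does not embed in a surface group.

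Let $M'$ be the $m$-fold cyclic cover dual to $h$. On $M'$ the class $\theta=h/m$ is integral. For $m$ large, Proposition~\ref{pro:twist} applies to $j\theta$ for all $0\leq j<2n$, and gives flows $\Phi_j$ on $M'$.

Give the hyperbolic pieces of $M'$ their complete metrics. Their groups are generated by loxodromic elements, so $\theta$ is nonzero on some closed geodesic in one of them. Let $L$ be its length, and let $\mathcal G$ be the finite set of oriented closed geodesics of length at most $L$ in all the hyperbolic pieces. By uniqueness of the JSJ decomposition and Mostow--Prasad rigidity, every homeomorphism of $M'$ permutes the free homotopy classes in $\mathcal G$. Hence
\[
\sum_{g\in\mathcal G}\rot_{\Phi_j}(g)^2=\sum_{g\in\mathcal G}\big(\rot_\Phi(g)+j\theta(g)\big)^2
\]
depends only on the orbit equivalence class of $\Phi_j$. It is a polynomial of degree exactly two in $j$, so it takes each value at most twice. The $2n$ flows therefore fall into at least $n$ classes.
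\end{proof}

\begin{remark}
If $M$ is closed hyperbolic, the number of flows can be made exponential in the volume. By \cite{Agol} we may assume that $\pi_1M$ maps onto the free group $\langle a,b\rangle$. Consider the cover of the rose whose $a$-edges form $d$ cycles of length $m$, whose $b$-edges join one vertex from each cycle in a ring, and whose other $b$-edges are loops. For any set of $a$-cycles, the cochain equal to $1/m$ on their edges represents an integral class. For a fixed large $m$, these $2^d$ distinct classes satisfy Proposition~\ref{pro:twist} on the corresponding cover $M'$ of degree $md$. An orbit equivalence class contains at most $2|\mathrm{Isom}(M')|=O(d)$ of the resulting flows.
\end{remark}

\section{Gluing pieces}\label{sec:glue}

Let $M$ be a tidy graph manifold. We consider the following system, in nonzero rational numbers $x_v$ and a sign $\eta=\pm1$:
\begin{equation}\label{eq:E}
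k_vx_v-\sum_{e\colon v\to w}\frac{x_w}{p_e}=\eta\,c_v\sgn(x_v)\qquad(v\in V).
\end{equation}
Reversing $f_v$ changes the sign of $x_v$. Reversing the orientation of $M$ changes the sign of $\eta$. A solution determines classes $\theta_e\in H^1(T_e;\Q)$ by $\theta_e(f_v)=x_v$ and $\theta_e(f_w)=x_w$. We call the solution \emph{integral} if every $\theta_e$ is an integral class.

Suppose $M$ is simple, and orient $\Sigma_v$ so that $\Sigma_v\times f_v$ has the orientation of $M$. Let $z_e$ be the boundary curves of $\Sigma_v$, and write $f_w=p_ez_e+q_ef_v$. Then $k_v=\sum q_e/p_e$, and so
\[
\sum_e\theta_e(z_e)=\sum_{e\colon v\to w}\frac{x_w}{p_e}-k_vx_v .
\]
Thus, for $x_v>0$ and $\eta=-1$, equation \eqref{eq:E} at $v$ is exactly the condition of Lemma~\ref{lem:angle}.

\begin{proposition}\label{pro:necessary}
If $\Phi$ is an oriented skew flow on a simple graph manifold, then $x_v=\rot_\Phi(f_v)$ is a solution of \eqref{eq:E}.
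\end{proposition}

\begin{proof}
We use Barbot's description of $\R$-covered flows on Seifert pieces \cite{Ba96}. The JSJ tori are homotopic to unions of Birkhoff annuli. On the resulting representative of $M_v$, the flow is orbit equivalent to the lift of a geodesic flow under a finite fiberwise covering $M_v\to T^1\Sigma_v$, where $\Sigma_v$ has a hyperbolic metric with geodesic boundary.

By (B1), the restriction of $\rot_\Phi$ to each boundary torus is the angle class, up to sign. All the angle classes take the same nonzero value on $f_v$. So $x_v\neq0$, and the sign is the same on all boundary tori of $M_v$.

Lemma~\ref{lem:angle} now gives \eqref{eq:E} at $v$, with $\eta=-1$ if the covering preserves orientation and $\eta=1$ otherwise. Which case occurs is determined by the sign of the quadrants containing the boundary annuli. By (B2), it does not depend on $v$.
\end{proof}

The converse is a version of the Handel--Thurston construction \cite{HT}. The contact form is obtained as in Foulon and Hasselblatt \cite{FH}; see \cite{CP,PS} for related gluings of covers.

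\begin{theorem}\label{thm:glue}
Let $x$ be an integral solution of \eqref{eq:E} on a simple graph manifold $M$. Then $M$ supports an oriented contact Anosov flow $\Phi$ with $|\rot_\Phi(f_v)|=|x_v|$ for all $v$.
\end{theorem}

\begin{proof}
After changing orientations, we may assume that $\eta=-1$ and all $x_v>0$. By Lemma~\ref{lem:angle} there are coverings $M_v\to T^1\Sigma_v$ whose angle classes are the $\theta_e$.

Write $\theta_e$ as $n_e>0$ times a primitive class. A primitive curve in $\ker\theta_e$ covers the corresponding boundary curve of $\Sigma_v$ with degree $x_v/n_e$. Fix a small $\ell>0$, and give $\Sigma_v$ a hyperbolic metric in which this boundary curve is a geodesic of length $\ell n_e/x_v$. Lift the geodesic flow to $M_v$. The closed orbits in $T_e$ then have length $\ell$ on both sides. For small $\ell$, the boundary geodesics have disjoint collars of width greater than one.

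Near $T_e$ we use the coordinates $(s,u,\Theta)$ of Section~\ref{sec:geodesic} on $M_v$. If $(s',u',\Theta')$ are the corresponding coordinates on $M_w$, we use $(s,u,\Theta)=(-s',-u',\Theta'-\pi)$ there. The two contact forms are then given by the same formula, and both coordinate systems are positively oriented.

On each side, $T_e$ is the quotient of the $(u,\Theta)$-plane by a lattice generated by $(\ell,0)$ and a vector with second coordinate $2\pi n_e$. The gluing of $M$ induces an isomorphism between the two lattices that preserves the orientation and the second coordinate. It therefore fixes $(\ell,0)$, and changes the first coordinate of the other generator by $\kappa_e\ell$, where $\kappa_e$ does not depend on $\ell$. So the gluing map is isotopic to
\[
(u,\Theta)\longmapsto(u+\ell F(\Theta),\Theta),\qquad F(\Theta+2\pi n_e)=F(\Theta)+\kappa_e .
\]
We choose $F$ independent of $\ell$, with $F'$ even and supported in $(-1,1)+2\pi n_e\Z$.

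Where $F'=0$, the gluing extends to a translation in $u$, which matches the flows and the contact forms. The support of $F'$ lies in an annulus transverse to the flow, and there we glue flow boxes. This gives a smooth vector field $X$ on $M$.

\begin{claim}
For small $\ell$, the field $X$ is a positive multiple of a Reeb field.
\end{claim}

In flow box coordinates $(t,u,\Theta)$ coming from $M_v$, the form on $M_v$ is $dt+\sin\Theta\,du$. The form on $M_w$ is $dt+\sin\Theta\,du+dH$, where
\[
H(\Theta)=\ell\int_{-1}^{\Theta}F'(\varphi)\sin\varphi\,d\varphi .
\]
Since $F'$ is even, $H$ has compact support in $(-1,1)$. In the box $0\leq t\leq1$ inside $M_w$, subtract $d(b(t)H(\Theta))$ from the form, where $b=1$ near $0$ and $b=0$ near $1$. The forms now fit together to a smooth form $\alpha$ on $M$. Its differential is unchanged, and $\alpha(X)=1-b'H>0$ for small $\ell$. This proves the claim.

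\begin{claim}
For small $\ell$, the Reeb flow of $\alpha$ is Anosov.
\end{claim}

Inside each piece, describe the bundle $TM/\R X$ by normal Jacobi fields $(J,J')$. In the coordinates $J\pm J'$, the flow of $X$ acts by $\operatorname{diag}(e^t,e^{-t})$. A vector $(\delta u,\delta\Theta)$ tangent to the transverse annulus has $J=\cos\Theta\,\delta u$ and $J'=\delta\Theta$. So the gluing acts by
\[
(J,J')\longmapsto(J+\ell F'(\Theta)\cos\Theta\,J',\;J').
\]
Because of the collars, an orbit undergoes such shears at times more than one unit apart. Hence the time-one map acts on $TM/\R X$, at every point, by a matrix within $O(\ell)$ of $\operatorname{diag}(e,e^{-1})$.

For small $\ell$, the cone $JJ'\geq0$ is therefore mapped strictly into itself and uniformly expanded. The same holds for the cone $JJ'\leq0$ in backward time. So the action on $TM/\R X$ is uniformly hyperbolic. For the Reeb flow this bundle is identified with the invariant plane field $\ker\alpha$, and the claim follows.

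The gluings preserve each half of each cone away from its boundary, so the flow is oriented. Each $T_e$ is a union of Birkhoff annuli as in (B1), since the flow is unchanged near the tangent orbits. The fiber $f_v$ shifts these annuli by $2x_v$ places, and so $|\rot_\Phi(f_v)|=x_v$.
\end{proof}

\section{Lifting}\label{sec:lift}

In finite covers, the signs in \eqref{eq:E} can be mixed in any rational proportions. This leads to the relaxed system
\begin{equation}\label{eq:L}
k_va_v-\sum_{e\colon v\to w}\frac{\gamma_e\,a_w}{|p_e|}=\eta\,c_v,\qquad a_v>0,\quad |\gamma_e|\leq1,
\end{equation}
with one unknown $\gamma_e$ for each unoriented edge. We write it as $H(\gamma)a=\eta c$, where $H(\gamma)$ is a symmetric matrix. Its homogeneous counterpart is the equation studied in \cite{BS}.

A solution of \eqref{eq:E} gives a solution of \eqref{eq:L}, with $a_v=|x_v|$ and $\gamma_e=\sgn(p_ex_vx_w)$. By \eqref{eq:cover}, solutions of either system lift to finite covers, by setting $x_{v'}=m_{v'}x_v$, or $a_{v'}=m_{v'}a_v$ and $\gamma_{e'}=\gamma_e$. The classes $\theta_{e'}$ of a lifted solution are the pullbacks of the $\theta_e$.

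\begin{proposition}\label{pro:lift}
Let $(a,\gamma)$ be a rational solution of \eqref{eq:L} on a tidy graph manifold $M$. Then some finite cover of $M$ supports an oriented contact Anosov flow $\Phi$ with $|\rot_\Phi(f_{v'})|=m_{v'}a_v$ for every piece $v'$ over $v$.
\end{proposition}

\begin{proof}
We may assume $M$ is simple. Choose $D\geq2$ such that all the numbers $N_e^\pm=D(1\pm\gamma_e)/2$ are integers. Let $P_v$ be the $D$-fold cyclic cover of $M_v$ dual to a nonseparating vertical torus. Each boundary torus of $M_v$ lifts homeomorphically to $D$ boundary tori of $P_v$.

Take two copies $P_v^\sigma$ of $P_v$, indexed by $\sigma=\pm1$. For each edge $e\colon v\to w$, glue $N_e^+$ of the tori of $P_v^\sigma$ over $T_e$ to $P_w^{\sigma\sgn p_e}$, and the other $N_e^-$ to $P_w^{-\sigma\sgn p_e}$. This rule is symmetric in $v$ and $w$, so it defines a cover of $M$. Let $M_1$ be a component of it.

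Assign the value $\sigma a_v$ to $P_v^\sigma$. The left side of \eqref{eq:E} at this piece is
\[
\sigma D\Big(k_va_v-\sum_{e\colon v\to w}\frac{\gamma_ea_w}{|p_e|}\Big)=\eta\,Dc_v\,\sigma .
\]
So we have a rational solution of \eqref{eq:E} on $M_1$.

Choose $m$ such that all the classes $m\theta_e$ on $M_1$ are integral. Each piece of $M_1$ has at least two boundary tori. Its mod $m$ homology cover therefore induces, on each boundary torus $T$, the cover given by $mH_1(T;\Z)$. Suitable numbers of copies of these covers glue to a finite cover of $M_1$. There the lifted solution is integral, and Theorem~\ref{thm:glue} applies.
\end{proof}

Together with Proposition~\ref{pro:necessary}, this gives a criterion.

\begin{corollary}\label{cor:criterion}
A graph manifold has a finite cover supporting a contact Anosov flow if and only if \eqref{eq:L} has a rational solution on some tidy finite cover.
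\end{corollary}

We can now finish the proof of the main theorem.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The manifold $M$ is irreducible, and it is not covered by a torus bundle, since a suspension is not skew. By geometrization and Section~\ref{sec:twist}, it remains to treat graph manifolds. We may assume that $M$ is simple and that the flow is oriented. Proposition~\ref{pro:necessary} then gives a rational solution $(a,\gamma)$ of \eqref{eq:L}.

\begin{claim}
There are rational solutions of \eqref{eq:L} with infinitely many different vectors $a$.
\end{claim}

If $H(\gamma)$ is singular, add to $a$ small rational multiples of a rational vector in the kernel. Otherwise, fix an edge $e$ and replace $\gamma_e=\pm1$ by $(1-t)\gamma_e$, obtaining a matrix $H_t$. For small rational $t>0$, the vector $a(t)=\eta H_t^{-1}c$ is rational and positive. These vectors are distinct, because $H_t-H_{t'}$ annihilates no positive vector when $t\neq t'$. This proves the claim.

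Take $n|V|^{|V|}$ solutions with distinct vectors $a$. Apply Proposition~\ref{pro:lift} to each of them, and lift all the flows to a common regular cover $M'$ of $M$. There the fiber degree $m_{v'}=m_v$ depends only on $v$.

A homeomorphism of $M'$ permutes the pieces up to isotopy, and permutes their fibers up to sign. So the set
\[
\{|\rot(f_{v'})|\}_{v'}=\{m_va_v: v\in V\}
\]
is an invariant of orbit equivalence. At most $|V|^{|V|}$ vectors $a$ give the same set. We therefore have at least $n$ classes.
\end{proof}

To prove Theorem~\ref{thm:contact} we have to solve \eqref{eq:L}. Putting $\pi_e=\gamma_ea_va_w/|p_e|$, the equations become
\begin{equation}\label{eq:pi}
k_va_v^2-\eta\,c_va_v=\sum_{e\colon v\to w}\pi_e .
\end{equation}

\begin{lemma}\label{lem:rational}
If \eqref{eq:L} has a real solution with all $|\gamma_e|<1$, then it has a rational solution.
\end{lemma}

\begin{proof}
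The inequalities are open, so it suffices to approximate the solution of \eqref{eq:pi} by rational ones. The right side of \eqref{eq:pi} is a rational linear function of $\pi$. If the graph is not bipartite, this function is onto $\R^V$, and any rational vector near $a$ can be used.

If the graph is bipartite, the image is the hyperplane on which the sums over the two colors agree. We then need a rational point near $a$ on the quadric
\[
\sum_v\pm(k_va_v^2-\eta c_va_v)=0 .
\]
The origin is a smooth rational point of this quadric, so rational points are dense in its smooth real locus. A singular point satisfies $2k_va_v=\eta c_v$ for all $v$, and is itself rational.
\end{proof}

\begin{lemma}\label{lem:singular}
Let $M$ be tidy, and let $H$ be the matrix $H(\gamma)$ with $\gamma_e=\sgn p_e$. If some principal submatrix of $H$ is singular, then \eqref{eq:L} has a rational solution.
\end{lemma}

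\begin{proof}
We first find a nonempty set $S\subset V$ and a sign $\eta$ with the following property.
\begin{quote}
$(*)$ For any constants $\Pi_v$, the equations $k_va_v^2-\eta c_va_v=\Pi_v+\sum\pi_e$ for $v\in S$, summed over the edges inside $S$, have solutions with all $|\gamma_e|<1$ and all $a_v$ arbitrarily large.
\end{quote}

Suppose first that $k_v=0$ for some $v$. Choose an edge $e\colon v\to w$, put $S=\{v,w\}$, and choose $\eta$ with $\eta k_w\leq0$. Put $\gamma=0$ on any other edges inside $S$. For large $a_w$, the equation at $w$ determines $\pi_e$. The equation at $v$ then gives
\[
c_va_v=|k_w|a_w^2+c_wa_w+O(1),
\]
and $\gamma_e=O(1/a_w)$. So $(*)$ holds.

Otherwise, let $S$ be a minimal set on which $H$ is singular. By minimality, $S$ is connected, and the kernel is spanned by a vector $y$ with no zero entry. As no charge vanishes, $S$ contains an edge. Put $u_v=|y_v|$ and $\gamma^0_e=\sgn(p_ey_vy_w)$. The matrix $H_0=H(\gamma^0)|_S$ then has kernel $\R u$.

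For positive constants $s_e$, put $\gamma_e=(1-ts_e)\gamma_e^0$, so that $H(\gamma)|_S=H_0+tK$. Choose the $s_e$ so that
\[
u\cdot Ku=2\sum_e s_e\gamma_e^0\,u_vu_w/|p_e|\neq0,
\]
and let $\eta$ be the sign of this number. We look for a solution of the form $a=(\sigma/t)u+\omega$ with $\omega\perp u$. The equations become
\[
(H_0\omega+\sigma Ku+tK\omega)_v=\eta c_v+\frac{t\,\Pi_v}{\sigma u_v+t\omega_v}.
\]
At $t=0$ this is an invertible linear system in $(\sigma,\omega)$. Its solution has $\sigma=\eta\,(c\cdot u)/(u\cdot Ku)>0$. The implicit function theorem gives solutions for small $t>0$, and $(*)$ follows.

We now extend over the rest of the graph. For each $w\notin S$, choose one edge from $w$ to a vertex closer to $S$, called its parent. Put $\gamma=0$ on all other edges not inside $S$.

Treat the vertices outside $S$ in order of decreasing distance from $S$. When we reach $w$, the amplitudes of its children and the numbers $\pi_e$ on the edges to them are already fixed. Choose $a_w$ so large that $|\gamma_e|<1$ on those edges. Then define $\pi_e$ on the edge to the parent by equation \eqref{eq:pi} at $w$.

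Finally, let $\Pi_v$ be the sum of the $\pi_e$ over the edges leaving $S$ at $v$. Apply $(*)$, with amplitudes so large that $|\gamma_e|<1$ on these edges too. Lemma~\ref{lem:rational} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
In case (1) we may assume that $M$ is simple and fibered, with class $h$. If $h$ vanished on all the fibers $f_v$, it would vanish on a JSJ torus. The surface fiber would then be a torus, which is excluded. By \eqref{eq:charge}, the nonzero vector $(h(f_v))$ lies in the kernel of $H$. So Lemma~\ref{lem:singular} and Proposition~\ref{pro:lift} apply.

In case (2), if some charge is zero, then Lemma~\ref{lem:singular} applies again. Otherwise take $\gamma=0$ and $a_v=c_v/|k_v|$.

Now let $M$ have two pieces, with $k_1>0>k_2$. Reversing the orientation of $M$ and exchanging the pieces exchanges the two inequalities of the theorem and changes the sign of $\eta$. It is therefore enough to prove the following.

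\begin{claim}
Some finite cover carries a solution of \eqref{eq:E} with $\eta=1$ if and only if $k_1c_2<\beta c_1$.
\end{claim}

Suppose the inequality holds, and put $\gamma_e=-1$ for all $e$. Then \eqref{eq:L} has the positive rational solution
\[
a_1=\frac{|k_2|c_1+\beta c_2}{k_1|k_2|+\beta^2},\qquad a_2=\frac{\beta c_1-k_1c_2}{k_1|k_2|+\beta^2},
\]
and the proof of Proposition~\ref{pro:lift} produces the cover.

Conversely, let $x$ solve \eqref{eq:E} with $\eta=1$ on a cover of degree $d$, and put $y_{v'}=x_{v'}/m_{v'}$. By \eqref{eq:cover},
\begin{equation}\label{eq:weighted}
d_{v'}k_vy_{v'}-\sum_{e'\colon v'\to w'}\frac{d_{e'}\,y_{w'}}{p_e}=d_{v'}c_v\sgn(y_{v'}).
\end{equation}
Let $A_i=\sum d_{v'}|y_{v'}|$ and $B_i=\sum d_{v'}y_{v'}^2$, summed over the pieces above $M_i$. Let $P=\sum d_{e'}y_{v'}y_{w'}/p_e$, summed over all tori. Multiplying \eqref{eq:weighted} by $y_{v'}$ and summing gives
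\[
k_1B_1-P=c_1A_1,\qquad k_2B_2-P=c_2A_2 .
\]
The second identity shows that $P<0$, so the first gives $k_1B_1<c_1A_1$. Since $A_1^2\leq dB_1$, we get $A_1<dc_1/k_1$.

Next multiply \eqref{eq:weighted} by $\sgn(y_{v'})$, and sum over the pieces above $M_2$. This gives
\[
dc_2+|k_2|A_2\leq\sum_{e'}\frac{d_{e'}|y_{w'}|}{|p_e|}=\beta A_1 .
\]
Hence $dc_2<\beta dc_1/k_1$, which proves the claim. The theorem follows from Propositions~\ref{pro:necessary} and~\ref{pro:lift}.
\end{proof}

Let $E$ be the trefoil complement, with meridian $\mu$ and regular fiber $f$. Choose the orientations so that $f=6\mu$ in $H_1(E)$ and $\mu\wedge f=1$ on $\partial E$. For integers $q$ and $q'$, let $M(q,q')$ be the union of two copies of $E$, glued so that
\[
f_2=\mu_1+qf_1,\qquad f_1=\mu_2+q'f_2 .
\]

\begin{corollary}\label{cor:trefoil}
Let $q\geq q'$. The manifold $M(q,q')$ has a finite cover supporting an $\R$-covered Anosov flow if and only if $q\leq0$ or $q'\geq-1$.
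\end{corollary}

\begin{proof}
Here $\beta=1$, $c_1=c_2=1/6$, $k_1=q+1/6$ and $k_2=q'+1/6$. By Theorem~\ref{thm:contact}, there is no cover with a contact Anosov flow exactly when $k_1\geq1$ and $k_2\leq-1$. An $\R$-covered Anosov flow on a graph manifold is skew, so it lifts to a flow orbit equivalent to a contact one.
\end{proof}

\section{Periodic pieces}\label{sec:periodic}

The manifolds excluded by Corollary~\ref{cor:trefoil} still have covers with many Anosov flows, of a different kind. We use the following results of Barbot and Fenley.

\begin{theorem}[{\cite[\S8]{BF13}, \cite[Theorem D]{BF15}}]\label{thm:BF}
Let $M$ be a simple graph manifold with co-oriented JSJ tori, so that each boundary component of $\Sigma_v$ is incoming or outgoing. Suppose each $\Sigma_v$ is a regular neighborhood of a bipartite $4$-valent graph $X_v$, every edge of which faces an incoming component on one side and an outgoing component on the other. Then $M$ supports an Anosov flow transverse to the tori, whose spine in $M_v$ is $X_v\times S^1$. If two such flows are orbit equivalent, then a homeomorphism of $M$ carries the spines of one to the spines of the other.
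\end{theorem}

\begin{lemma}\label{lem:graphs}
Let $\Sigma$ have genus $g$, with $b\geq2$ incoming and $b$ outgoing boundary components. Then $\Sigma$ has at least $g!/(8|\chi(\Sigma)|)$ graphs as in Theorem~\ref{thm:BF}, pairwise non-isomorphic as unoriented ribbon graphs.
\end{lemma}

\begin{proof}
Start with the planar graph that has two vertices joined by four edges. Its neighborhood is a sphere with four holes, which we label alternately incoming and outgoing. This graph has the required properties, and so do its covers.

Put $N=g+b-1=|\chi(\Sigma)|/2$, and let $\sigma=(1\,2\cdots N)$. Let $\varsigma$ be a permutation of $N$ letters with $b-1$ cycles. Take the $N$-fold cover whose monodromies around the four holes are $\sigma,\sigma^{-1},\varsigma,\varsigma^{-1}$, in cyclic order. It is connected, it has $b$ boundary components of each type, and its Euler characteristic is $-2N$. So it is homeomorphic to $\Sigma$, respecting the labels.

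There are at least $g!$ choices of $\varsigma$: fix $b-2$ given letters, and permute the other $g+1$ in a single cycle.

A ribbon graph obtained in this way has $16N$ flags, where a flag is a half-edge together with one of its sides. Suppose we know which flag lies on the first sheet above a fixed flag of the base. This determines the covering map, then the numbering of the sheets, and hence $\varsigma$. So each ribbon graph arises from at most $16N$ permutations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Pass to a simple cover. Replace each piece by its $4$-fold cyclic cover dual to a nonseparating vertical torus, and glue these to a cover $M_0$ in which each edge is replaced by four parallel edges. Co-orient two of the four tori in each direction. Every piece of $M_0$ now has equally many incoming and outgoing tori, at least two of each.

Fix a piece $\Sigma\times S^1$ of $M_0$, of genus $g\geq2$. Let $M_d$ be the $d$-fold cyclic cover of $M_0$ dual to a nonseparating vertical torus in this piece. The chosen piece lifts to a single piece $\Sigma_d\times S^1$, of genus $d(g-1)+1\geq d+1$. Every other piece lifts to $d$ copies of itself. For large $d$, the piece $\Sigma_d\times S^1$ is the only one of its genus, so every homeomorphism of $M_d$ preserves it up to isotopy.

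By Lemma~\ref{lem:graphs}, every piece of $M_d$ has a graph as in Theorem~\ref{thm:BF}. On $\Sigma_d$ we can choose among at least
\[
\frac{(d+1)!}{8d\,|\chi(\Sigma)|}\geq\frac{d!}{8|\chi(\Sigma)|}
\]
non-isomorphic ribbon graphs. A homeomorphism carrying spines to spines preserves their branching circles, the annuli between them, and the cyclic order of the annuli around each circle. It therefore induces an isomorphism of the ribbon graphs on $\Sigma_d$. By Theorem~\ref{thm:BF}, the flows obtained are pairwise not orbit equivalent. Enlarging $C$ takes care of the finitely many small values of $d$.
\end{proof}

\begin{remark}
For a tidy manifold with two pieces, the proof of Theorem~\ref{thm:contact} shows that the criterion of Corollary~\ref{cor:criterion} can be tested on the manifold itself. We do not know whether this holds for more pieces, where a solution on a cover might need different amplitudes on different lifts of the same piece.
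\end{remark}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:count} give arbitrarily many flows on covers of every graph manifold, and of every non-Seifert manifold with a skew flow. They say nothing about a manifold with a hyperbolic piece whose known flows are not $\R$-covered. The twisting of Section~\ref{sec:twist} depends on the translation $\tau$, which such flows do not provide.
\end{remark}

\end{document}
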